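# Thick Domain Walls of Arbitrary Profile in Kaluza-Klein Spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the Einstein equations for thick domain walls in five-dimensional Kaluza-Klein spacetime without prescribing the profile of the wall. First, all reflection symmetric comoving walls with exponential time dependence and positive pressure are determined, with a necessary and sufficient condition for their density to fall off. The acceptable walls fill two regions of a parameter plane, and the acceptable walls of Patel, Dadhich and Tikekar form one boundary curve. Second, for $p=\rho$ separability is dropped altogether. The problem reduces to the Ernst equation, and a family of exact walls containing an arbitrary function is obtained. Obstructions to the collapse of the extra dimension are proved in both cases.

## 1 Introduction

Domain walls can form when a discrete symmetry is broken in the early universe [1]. Their gravitational field is time dependent, whether they are thin [2] or thick [3]. Goetz [4] found an exact thick wall whose density is constant in time, and Wang [5] found walls whose density evolves. A thick wall is described by the stress tensor

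$$T_{ik}=\rho\,(g_{ik}+w_iw_k)+p\,w_iw_k,\qquad w_iw^i=-1. \tag{1.1}$$

Here $w_i$ is the unit normal to the wall, $p$ is the normal pressure, and $\rho$ is both the energy density and the tension.

Chodos and Detweiler [6] showed that a fifth dimension can shrink while ordinary space expands. Walls in five dimensions were studied by Banerjee and Das [7], and then by Patel, Dadhich and Tikekar [8]. The latter used (1.1) in the four ordinary directions, with no stress along the fifth. They took each metric potential to be a power of $\cosh mx$ times an exponential of $t$, and obtained three families of solutions. The later work on this model that we know of, such as [9], modifies the field equations but keeps a product form for the potentials.

Following [8], we call a wall *acceptable* if it is reflection symmetric, has $\rho\ge p>0$, and has $\rho\to0$ as $x\to\pm\infty$ at fixed $t$. We go beyond [8] in two directions.

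- We keep the exponential time dependence but leave the profile free, and find every acceptable wall of this kind. For each ratio $0<p/\rho<1$ there is a continuum of them. The ansatz of [8] contains just one, up to scale.
- For $p=\rho$ we assume no product form. We obtain exact walls whose initial density profile can be prescribed freely, and which tend to a homogeneous vacuum far from the wall.

Several of our tools are borrowed. Phase plane methods and monotone functions were developed for self-similar perfect fluid cosmologies [10, 11]. The Ernst equation [12] is known to govern axion-dilaton cosmologies with two Killing vectors [13, 14]. The four-dimensional part of our metric (2.20) is Bekenstein's conformal transform [15] of a plane symmetric scalar field solution of Tabensky-Taub type [16]. What we add is the identification of these geometries with Kaluza-Klein walls, and the classification and global results below.

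Section 2 contains the field equations and their solutions. Section 3 treats acceptability and dynamical behaviour.

## 2 Field equations and their solutions

We take $8\pi G=1$ and the metric

$$ds^2=A^2(dt^2-dx^2)-B^2(dy^2+dz^2)-E^2d\psi^2, \tag{2.1}$$

where $A,B,E$ are smooth positive functions of $t$ and $x$. The normal $w_i$ lies in the $(t,x)$ plane, and $T_{i4}=0$. A dot denotes $\partial_t$ and a prime $\partial_x$. Put

$$a=\ln A,\quad b=\ln B,\quad f=\ln E,\quad S=B^2E,\quad W=\ln S,\quad P=A^2p,\quad D=A^2\rho .$$

For any function $\phi$ write

$$\phi_\pm=\dot\phi\pm\phi',\quad \Box\phi=\ddot\phi-\phi'',\quad(\partial\phi)^2=\dot\phi^2-\phi'^2,\quad L\phi=S^{-1}\big[\partial_x(S\phi')-\partial_t(S\dot\phi)\big].$$

The orthonormal Ricci components listed in [8] can be arranged as

$$A^2R_{22}=A^2R_{33}=Lb,\qquad A^2R_{44}=Lf,$$

$$A^2(R_{00}+R_{11}\pm2R_{01})=W_{\pm\pm}+2b_\pm^2+f_\pm^2-2a_\pm W_\pm,$$

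$$A^2(R_{00}-R_{11})=2\Box a+\Box W+2(\partial b)^2+(\partial f)^2 .$$

The equations $R_{ik}=-(T_{ik}-\frac13Tg_{ik})$ are therefore equivalent to

$$Lb=\tfrac13P,\qquad LW=P-D, \tag{2.2}$$

$$W_{\pm\pm}+2b_\pm^2+f_\pm^2-2a_\pm W_\pm=-(D+P)(w_0\pm w_1)^2, \tag{2.3}$$

$$\Box(a+2b)+3(\partial b)^2=0. \tag{2.4}$$

Here $w_0,w_1$ are frame components, and (2.4) is the combination $R_{00}-R_{11}-2R_{22}+R_{44}=0$.

### Case I: exponential time dependence

As in [8], let the coordinates be comoving ($w_0=0$), and let $\dot a=\alpha$, $\dot b=\beta$, $\dot f=\delta$ be constants. We assume only that the potentials are even in $x$ and that $p>0$ at $x=0$.

By (2.2), $P$ and $D$ depend on $x$ alone. Put $\omega=2\beta+\delta$. The difference of the two equations (2.3) gives

$$\omega a'=2\beta b'+\delta f'-\alpha W'. \tag{2.5}$$

Their sum, with $W''+D$ eliminated by (2.2), gives

$$P=P_0+a'W'+b'^2+2b'f',\qquad P_0=\alpha\omega-\tfrac12(\omega^2+2\beta^2+\delta^2). \tag{2.6}$$

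Since $P_0=P(0)>0$, we have $\omega\ne0$. Multiplying $t$ and $x$ by a common constant, we set $\omega=1$. We use $\beta$ and $P_0$ as parameters, so that

$$\delta=1-2\beta,\qquad Q:=\alpha-\delta=P_0+3\beta^2>0,$$

and we abbreviate $\nu=3\beta^2-2\beta-P_0$.

Introduce $s=W'$ and $h=b'-\beta s$. Then (2.5) and (2.6) become

$$b'=\beta s+h,\qquad f'=\delta s-2h,\qquad a'=\nu s+2(3\beta-1)h, \tag{2.7}$$

$$P=P_0(1-s^2)-3h^2. \tag{2.8}$$

Equations (2.2) read

$$s'=1-s^2-(D-P),\qquad h'=\tfrac13P+\beta(D-P)-sh .$$

Using $(a+2b)'=(3\beta^2-P_0)s+6\beta h$, we find

$$(a+2b)''+3b'^2-3\beta^2=Q(D-P)-\delta P .$$

Thus (2.4) is exactly the equation of state

$$\rho=(1+\kappa)p,\qquad \kappa=\delta/Q. \tag{2.9}$$

Define $\eta=1+3\kappa\beta$ and $\mu=1-\kappa P_0$. The following identities come directly from the definitions:

$$\begin{gathered}\mu=\beta(1+\eta),\qquad \eta^2=1+3\kappa\mu,\qquad P_0+3\mu=P_0\eta^2+3\mu^2>0,\\ \eta Q=P_0-3\beta(\beta-1),\qquad \nu-\mu=-\eta(Q+\beta).\end{gathered} \tag{2.10}$$

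All the field equations have now been reduced to the planar system

$$s'=1-s^2-\kappa P,\qquad h'=\tfrac13\eta P-sh,\qquad s(0)=h(0)=0, \tag{2.11}$$

with $P$ given by (2.8). With $q=\mu s+\eta h$, this system implies

$$P'=-2qP,\qquad q'=\mu+\tfrac13P-sq. \tag{2.12}$$

The first of these keeps $P$ positive. The orbit therefore stays inside the ellipse $P_0s^2+3h^2=P_0$ and exists for all $x$. By uniqueness, $s$ and $h$ are odd. Every step above is reversible, so we have proved the following.

**Theorem 1.** *Up to constant rescalings, the solutions of Case I correspond one to one to pairs $(\beta,P_0)$ with $P_0>0$. Each is given by (2.7)–(2.9) and (2.11), is regular for all real $t$ and $x$, and has $p>0$ everywhere. It satisfies $\rho\ge p$ if and only if $\beta\le\frac12$.*

From now on $\beta\le\frac12$, so $\kappa\ge0$. We next determine the behaviour as $x\to\infty$.

**Case I (i): $\eta=0$.** Here $P_0=3\beta(\beta-1)$, $\beta<0$, $h=0$ and $s=\tanh\beta x$. With $d=\delta/\beta<-2$ we get

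$$\begin{gathered}A=e^{\alpha t}\cosh\beta x,\qquad B=e^{\beta t}\cosh\beta x,\qquad E=e^{\delta t}\cosh^d\beta x,\\ p=-3\beta^2(d+1)e^{-2\alpha t}\operatorname{sech}^4\beta x,\qquad \rho=\beta^2(d^2-1)e^{-2\alpha t}\operatorname{sech}^4\beta x .\end{gathered} \tag{2.13}$$

This is the first family of [8]. The factor $d^2-2$ printed there in $\rho$ should be $d^2-1$.

**Case I (ii): $\eta\neq0$.** Put $\zeta=3h/\eta$ and $\xi=s+\kappa\zeta$. By (2.11),

$$(S\zeta)'=SP,\qquad (S\xi)'=S,$$

so $\xi,\zeta>0$ for $x>0$. Also, by (2.7) and (2.10),

$$q=\mu\xi+\tfrac13\zeta,\qquad a'=(\nu-\mu)\xi+q. \tag{2.14}$$

Let $\Omega$ be the limit set of the orbit as $x\to\infty$. It is nonempty, compact and invariant, and $\xi\ge0$ on it.

*Suppose $\mu\ge0$.* Then $q>0$, so $P$ decreases and is constant on $\Omega$. If this constant were positive, (2.12) would give both $q=0$ and $q'>0$ on $\Omega$, which is impossible. Hence $\Omega$ lies on the ellipse, where $s'=1-s^2$.

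On the ellipse, every orbit other than the point $(s,h)=(1,0)$ has $(-1,0)$ in its closure. At that point $\xi=-1$. Therefore $\Omega=\{(1,0)\}$, which gives $\xi\to1$ and $q\to\mu$.

*Suppose $\mu<0$.* Put $\Lambda=P_0\xi-\zeta$. Since $(S\Lambda)'=S(P_0-P)$, we have $\Lambda>0$ for $x>0$. Using (2.8) we also get $\Lambda'=\zeta q$. With $\lambda=-3\mu/[2(P_0+3\mu)]>0$, it follows that

$$\big(\ln P^\lambda\Lambda\big)'=q\Big(\frac\zeta\Lambda-2\lambda\Big)=\frac{3P_0\,q^2}{(P_0+3\mu)\Lambda}\ge0 .$$

The bounded function $P^\lambda\Lambda$ is thus a positive constant on $\Omega$, and so $q=0$ there. Then (2.12) gives $P=-3\mu$. Equations (2.8) and (2.10) give $s^2=\eta^2$ and $\xi=s/\eta^2$. Since $\xi\ge0$, we conclude that $\xi\to1/|\eta|$ and $q\to0$.

Now $(\ln p)'=-2(q+a')$. By (2.14) and (2.10),

$$\lim_{x\to\infty}(\ln p)'=-2\Gamma,\qquad \Gamma=\begin{cases}\mu+\nu,&\mu\ge0,\\ -(Q+\beta)\operatorname{sgn}\eta,&\mu<0.\end{cases} \tag{2.15}$$

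On the edge $\beta=\frac12$, where $p=\rho$, the solution is elementary. Put $P_0=3c^2$ and $u=c\arctan(\sinh x)$. Then $s=\tanh x$ and $h=u'\tanh u$ solve (2.11), and

$$A=e^{\alpha t}\cosh^\nu\!x\,\cosh u,\qquad B^2=e^t\cosh x\cosh^2u,\qquad E=\operatorname{sech}^2u,$$

with $\alpha=\frac34+3c^2$ and $\nu=-\frac14-3c^2$.

### Case II: $p=\rho>0$, without separability

Equation (2.2) now gives $\Box S=0$. Wherever $S$ has a timelike gradient, we may choose the coordinates in (2.1) so that $S=t$. We study such *expanding walls* on the half plane $t>0$. These coordinates need not be comoving. Comoving coordinates are constructed in Section 3.

Put $n_i=\sqrt{\rho E/3}\,w_i$. In the four ordinary directions,

$$ET_{ik}=6\big(n_in_k-\tfrac12n^ln_l\,g_{ik}\big).$$

Since $T_{44}=0$, the Bianchi identity says that this tensor has zero four-dimensional divergence:

$$n_i\nabla^kn_k+n^k(\nabla_kn_i-\nabla_in_k)=0 .$$

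Contraction with $n^i$ gives $\nabla^kn_k=0$. The curl of $n_i$ has only a $tx$ component, so it must vanish as well. Hence $n_i=\partial_iX$, where

$$\partial_t(B^2\dot X)=\partial_x(B^2X'),\qquad P=3N/E,\qquad N:=X'^2-\dot X^2>0. \tag{2.16}$$

We choose the sign of $w_i$ so that $X'>|\dot X|$. The *flow lines* of the wall are the timelike curves $X=\text{const}$. Each level set of $X$ is one such curve, defined for all $t>0$.

Write $E=Y^2$ with $Y>0$, so that $B=\sqrt t/Y$. Equations (2.2) give $Lf=-\frac23P$. Together with (2.16), this says

$$Y\,LY=Y'^2-\dot Y^2-N,\qquad Y\,LX=2(X'Y'-\dot X\dot Y).$$

These are the real and imaginary parts of the Ernst equation for $\mathcal E=Y+\mathrm iX$:

$$Y\Big(\ddot{\mathcal E}+\frac{\dot{\mathcal E}}t-\mathcal E''\Big)=\dot{\mathcal E}^2-\mathcal E'^2. \tag{2.17}$$

The right side of (2.3) equals $-6X_\pm^2/Y^2$. So (2.3) is equivalent to

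$$A=t^{-1/4}Y^{-1}e^{3K},\qquad K_\pm=t\,|\mathcal E_\pm|^2/Y^2. \tag{2.18}$$

Equation (2.17) implies

$$\partial_\mp\big(t|\mathcal E_\pm|^2/Y^2\big)=-\operatorname{Re}(\mathcal E_+\bar{\mathcal E}_-)/Y^2,\qquad \partial_\pm=\partial_t\pm\partial_x .$$

The right side is the same for both signs. Hence $K$ exists, and $\Box K=\frac13P-\frac14(\partial f)^2$.

It remains to check (2.4). We have

$$a+2b=\tfrac34\ln t-\tfrac32f+3K,\qquad 2b=\ln t-f,\qquad \Box f=\tfrac23P-\dot f/t .$$

Therefore

$$\Box(a+2b)=-\frac3{4t^2}+\frac{3\dot f}{2t}-\frac34(\partial f)^2=-3(\partial b)^2,$$

and (2.4) holds identically.

**Theorem 2.** *The expanding walls with $p=\rho>0$ are exactly the metrics with $E=Y^2$, $B=\sqrt t/Y$ and $A$ given by (2.18), where $Y+\mathrm iX$ solves (2.17) with $Y>0$ and $X'>|\dot X|$. Their density is $\rho=3\sqrt t\,e^{-6K}N$.*

We call a wall *rigid* if the extra dimension has constant size along each flow line, that is, if $Y=Y(X)$. This class can be integrated completely.

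Inserting $Y=Y(X)$ in the two parts of (2.17) and dividing by $N$ gives $YY_{XX}+Y_X^2+1=0$. Thus $Y^2+X^2$ is linear in $X$. After shifting $X$ and rescaling $\psi,y,z$, we may write $\mathcal E=\operatorname{sech}u+\mathrm i\tanh u$. The remaining conditions are linear:

$$\ddot u+\dot u/t=u'',\qquad u'>|\dot u| . \tag{2.19}$$

The solution is

$$ds^2=\cosh^2u\Big[t^{-1/2}e^{6K}(dt^2-dx^2)-t\,(dy^2+dz^2)\Big]-\operatorname{sech}^4u\;d\psi^2, \tag{2.20}$$

$$K_\pm=t\,u_\pm^2,\qquad \rho=p=3\sqrt t\,e^{-6K}\operatorname{sech}^4u\,(u'^2-\dot u^2). \tag{2.21}$$

For any smooth function $U$, Poisson's integral

$$u(t,x)=\frac1\pi\int_0^\pi U(x+t\cos\theta)\,d\theta \tag{2.22}$$

solves the equation in (2.19), as an integration by parts shows. Moreover,

$$u'\pm\dot u=\frac1\pi\int_0^\pi U'(x+t\cos\theta)\,(1\pm\cos\theta)\,d\theta .$$

So $U'>0$ guarantees the inequality in (2.19) on the whole half plane.

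Conversely, let $u$ be any smooth solution of (2.19) on $t>0$. The inequality makes $u$ monotone along light rays. Hence

$$u(1,x-1)\le u(t,x)\le u(1,x+1)\qquad(0<t\le1),$$

and $u(t,x+t)$ tends to a non-decreasing function $U(x)$ as $t\to0$.

Convolve in $x$ with a non-negative mollifier. The result $u_\epsilon$ again satisfies (2.19). It converges locally uniformly to $U_\epsilon$, with all its $x$ derivatives, as $t\to0$. Since $|\dot u_\epsilon|<u_\epsilon'$ and $\partial_t(t\dot u_\epsilon)=tu''_\epsilon$, we have $\dot u_\epsilon=O(t)$ locally.

Let $v$ be the difference between $u_\epsilon$ and the Poisson integral of $U_\epsilon$. For every $R$, the energy

$$\int_{|x|<R-t}(\dot v^2+v'^2)\,dx$$

is non-increasing in $t$ and tends to zero as $t\to0$. Since $v$ also tends to zero, $v=0$. Letting $\epsilon\to0$ gives (2.22).

**Theorem 3.** *Every rigid expanding wall with $p=\rho>0$ on the half plane $t>0$ is given by (2.20)–(2.22) with a non-decreasing $U$. Every smooth $U$ with $U'>0$ gives such a wall, and this wall is reflection symmetric if $U$ is odd.*

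The function $U$ is not a coordinate artefact. The time $t$ is fixed by $S$ up to a constant factor, and $x$ is its conjugate coordinate.

An elementary example which is not of product form comes from $U=mx+cx^3$ with $m,c>0$:

$$u=mx+c\big(x^3+\tfrac32xt^2\big),\qquad K=\tfrac12(m+3cx^2)^2t^2+\tfrac34c\,(m+6cx^2)t^4+\tfrac38c^2t^6 .$$

An example with bounded $U=c\arctan x$, $c>0$, is

$$u=c\arg\big(Z+\sqrt{Z^2+t^2}\big),\qquad Z=1+\mathrm ix .$$

## 3 Discussion

**Acceptability in Case I.** The walls (2.13) are clearly acceptable. For $\eta\ne0$, the density falls off if $\Gamma>0$ and grows without bound if $\Gamma<0$. We go through the parameter range.

- *$\beta<0$.* Here $\eta<1$ and $Q=-3\beta\delta/(1-\eta)$.
  - If $\eta\le-1$, then $\mu\ge0$ and $Q\le-\frac32\beta\delta$. Hence $\nu=6\beta^2-2\beta-Q\ge3\beta^2-\frac12\beta>0$, and $\Gamma>0$.
  - If $-1<\eta<1$, then $\mu<0$ and $Q>-\frac32\beta\delta>-\beta$. Hence $\Gamma$ has the sign of $-\eta$.
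- *$\beta=0$.* Here $\mu=0$ and $\Gamma=-P_0<0$.
- *$0<\beta\le\frac12$.* Here $\mu>0$ and $Q\Gamma=3\beta^2(1-2\beta+3\beta^2)-P_0^2$.

The value $\Gamma=0$ occurs only in the last range. There the linearization of (2.11) at $(1,0)$ has eigenvalues $-2\mu$ and $-1$. So $q+a'$ tends to zero exponentially, and $p$ has a positive limit. Using the formula for $\eta Q$ in (2.10), we arrive at the complete list.

**Theorem 4.** *A wall of Case I is acceptable if and only if*

$$\text{(a)}\quad\beta<0,\qquad 0<P_0\le3\beta(\beta-1),$$

*or*

$$\text{(b)}\quad0<\beta\le\tfrac12,\qquad 0<P_0<\beta\sqrt{3(1-2\beta+3\beta^2)} .$$

The walls (2.13) form the upper boundary of (a). For fixed $\kappa>0$, region (a) contains the whole arc $-\sqrt{1+3\kappa}<\eta\le0$, and (2.13) is its endpoint. Region (b) contains a second arc, with $\eta$ just below $\sqrt{1+3\kappa}$.

The two remaining families of [8] have $A^2p$ independent of $x$. However, (2.10) and (2.12) give

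$$P''(0)=-\tfrac23P_0(P_0+3\mu)<0$$

whenever $P_0>0$. No solution in those two families can therefore have positive pressure.

**Acceptability in Case II.** Let $U$ be smooth and odd, with $0<U'\le C$. Then

$$K=K_0+\int_0^t\tau\,(\dot u^2+u'^2)\,d\tau\ge K_0,$$

so at fixed $t$ the density is at most a constant times $u'^2\operatorname{sech}^4u$.

If $U$ is unbounded, then $|u|\to\infty$ as $|x|\to\infty$, while $u'\le C$. Hence $\rho\to0$. If $U$ is bounded, splitting the integral for $u'$ at $\theta=\epsilon$ and $\theta=\pi-\epsilon$ gives

$$u'\le\frac{2C\epsilon}\pi+\frac{U(x+t)-U(x-t)}{\pi t\sin\epsilon}\qquad(0<\epsilon<\pi/2).$$

Thus $u'\to0$, and again $\rho\to0$. *Every such $U$ gives an acceptable wall.*

For bounded $U$ we also have $u\to\pm U(\infty)$ and $K\to K_0$. Up to constant rescalings, the metric then tends on both sides to

$$t^{-1/2}(dt^2-dx^2)-t\,(dy^2+dz^2)-d\psi^2 .$$

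This is the Kasner vacuum with exponents $(-\frac13,\frac23,\frac23)$ times a static extra dimension. In (2.13), by contrast, the potentials grow or decay exponentially in $x$.

The profile can be prescribed. Let $F(x)$ be smooth, even, positive and bounded, with $\sqrt F$ integrable. Choose $c>0$ with $c\int_0^\infty\sqrt F\,dx<1$, and set

$$\tanh U=c\int_0^x\sqrt F\,dx,\qquad e^{6K_0}=3c^2 .$$

By (2.21), the resulting acceptable wall has $\rho/\sqrt t\to F(x)$ as $t\to0$.

**Dynamical behaviour.** In Case I the three-volume $AB^2$ varies as $e^{(1+Q)t}$, and $E$ varies as $e^{\delta t}$. By (2.9), the condition $\rho\ge p$ is equivalent to $\delta\ge0$. So the extra dimension never shrinks while three-space expands. In particular, the dimensional reduction described in [8] does not occur for acceptable walls. Since $\alpha>0$, the density diverges as $t\to-\infty$, at a finite proper time in the past.

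For $p=\rho$ there is an obstruction that needs neither separability nor rigidity. Consider a reflection symmetric wall of Theorem 2, with $X=0$ on the symmetry plane. Fix a layer $|X|\le X_0$, $t\ge t_0$, bounded by two flow lines. Assume that

1. every light ray sent from $x=0$ in the $\pm x$ direction at a time $t\ge t_0$ reaches the edge of the layer;
2. $E$ is non-increasing along each flow line of the layer.

By (2.16) there is a function $\chi$ with $\dot\chi=B^2X'$ and $\chi'=B^2\dot X$. It increases along every future directed causal curve. Along light rays in the $(t,x)$ plane, $d\chi=B^2|dX|$.

Assumption 2 bounds $E$ in the layer by some $E_1$, so $B^2\ge t/E_1$ there. A ray that leaves the edge at time $t$ therefore gains at least $X_0t/E_1$ in $\chi$ before reaching $x=0$. Since $\chi$ is bounded below in the layer, $\chi\to\infty$ on the symmetry plane. By assumption 1, the same is true on every flow line of the layer.

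Thus $(\chi,X)$ are comoving coordinates covering a half strip $\chi\ge\chi_0$, $|X|\le X_0$. For any function $\phi$,

$$\partial_t(B^2\dot\phi)-\partial_x(B^2\phi')=B^2N\big[\partial_\chi(B^4\phi_\chi)-\phi_{XX}\big].$$

The equation $Lf=-\frac23P$ therefore becomes $\partial_\chi(B^4E_\chi)=E_{XX}+2$. Multiplying by $X_0-|X|$ and integrating gives

$$\frac d{d\chi}\int_{-X_0}^{X_0}(X_0-|X|)\,B^4E_\chi\,dX=E|_{X_0}+E|_{-X_0}-2E|_{X=0}+2X_0^2 .$$

By assumption 2, the integral on the left is never positive. Suppose that $E|_{X=0}<X_0^2$ at some time. Then the right side stays above a positive constant from that time on, and the integral eventually becomes positive. This contradiction proves the following.

**Theorem 5.** *Under assumptions 1 and 2, $E(t,0)\ge X_0^2$ for all $t\ge t_0$. The extra dimension cannot shrink to zero at the wall.*

The bound is sharp. The rigid wall with $U=x$ has $E=1-X^2$, and it satisfies both assumptions for every $X_0<1$.

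**Attraction and repulsion.** In Case I an observer at fixed $x$ has proper acceleration $a'/A$. From (2.13) and (2.14),

$$a''(0)=\nu+\tfrac13P_0=3\beta^2-2\beta-\tfrac23P_0 .$$

This is at least $\beta^2$ in region (a), and it is negative in region (b). The walls (a) therefore attract nearby test particles, and the walls (b) repel them.

The limit of $a'$ as $x\to\infty$ is likewise positive in (a) and negative in (b). The walls (a) extend to infinite proper distance. The walls (b) reach $x=\pm\infty$ at a finite proper distance, as the wall of Goetz does [4, 17].

We have not studied the extension of the walls (b) beyond $x=\pm\infty$. The problem with $p<\rho$ and arbitrary time dependence also remains open.
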